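\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\Wcal}{{\mathcal W}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sI}{{\mathsf I}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
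\numberwithin{equation}{section}

\begin{document}

\title{A uniqueness theory for non-affine stochastic Volterra equations on the orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove weak well-posedness for systems of stochastic Volterra equations on $\R^d_+$ with singular kernels, square-root degeneracy at the boundary, and jumps. The drift and the branching rates may depend on all coordinates in a Lipschitz way. No affine structure, smallness condition or strictly inward drift is needed, and each coordinate may have its own Hurst index in $(0,\frac12]$. The main tool is an a priori estimate for an interacting branching random walk: the second differences of its value function grow more slowly than any negative power of the particle mass. Poisson sampling then compares this walk with an arbitrary weak solution. As applications, diffusive limits of multivariate nonlinear Hawkes processes and Markovian approximations converge along the full sequence.
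\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{S_main}

This paper concerns uniqueness in law for the stochastic convolution equation
\begin{equation}\label{SVE}
X_t=g_0(t)+\int_{[0,t)}K(t-s)\,dZ_s .
\end{equation}
Here $X$ takes values in $\R^d_+$, the diagonal kernel $K$ may blow up at the origin, and the differential characteristics of the semimartingale $Z$ are prescribed functions of $X$. The model case is the system
\begin{equation}\label{model}
X^i_t=x_i+\int_0^t\frac{(t-s)^{\alpha_i-1}}{\Gamma(\alpha_i)}\Big(b_i(X_s)\,ds+\sqrt{\gamma_i(X_s)X^i_s}\,dW^i_s\Big),\qquad i=1,\dots,d,
\end{equation}
where $\alpha_i\in(\frac12,1]$ and the $W^i$ are independent Brownian motions.

Such equations describe the variance in rough volatility models \citep{EER19} and the scaling limits of self-exciting point processes \citep{JR16}. \citet{ACLP} developed a weak solution theory for \eqref{SVE}, with general existence and stability theorems. Their uniqueness theorem requires a Lipschitz diffusion coefficient, which rules out the square root, and they leave the non-Lipschitz case open. Without uniqueness, their approximation theorems only identify subsequential limits.

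Pathwise arguments cannot close this gap. For the kernel $t^{\alpha-1}$ with $\alpha<1$, \citet{MS15} proved pathwise uniqueness for H\"older exponents above $1/(2\alpha)$, and it is now known to fail for the square root \citep{Hub26,Neu26,XZ26}. Uniqueness in law has been obtained in two main settings. For affine characteristics it follows from a Riccati--Volterra equation \citep{MS15,ALP19,AJ21,BLP24,AAS25}. For uniformly nondegenerate noise it can be proved by changes of measure \citep{Ham23}. There are also recent results for scalar heat equations, with nondegenerate noise \citep{Han26} and with density-dependent branching noise \citep{LXY26}. None of these works covers \eqref{model} with interacting rates $\gamma_i$.

When all $\alpha_i=1$, the system \eqref{model} is the super-Markov chain equation, for which uniqueness in law is due to \citet{ABBP02} and \citet{BP03}. Their proofs perturb explicit squared Bessel semigroups. For a singular kernel the Markovian state is infinite dimensional and $X_t$ is a singular functional of it. Moreover, the noise vanishes on the boundary, so a change of measure cannot remove a perturbation of the state.

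We work instead with a branching particle system and prove regularity of its value function directly. This gives
\begin{itemize}\itemsep0em
\item uniqueness in law for \eqref{model} in every dimension, for all exponents $\alpha_i\in(\frac12,1]$, and for locally Lipschitz $b$ and $\gamma>0$;
\item weak well-posedness with state-dependent jumps, possibly of infinite variation, under global Lipschitz conditions;
\item convergence along the full sequence for nonlinear Hawkes processes and for Markovian approximations.
\end{itemize}

We write $|x|=\sum_i|x_i|$ and consider the following data:
\begin{enumerate}[label={\rm(D\arabic*)}]\itemsep0em
\item\label{D1} a {\em kernel} $K=\diag(K_1,\dots,K_d)$, where $K_i$ is completely monotone on $(0,\infty)$ and, for some $\alpha_i\in(\frac12,1]$, the ratio $K_i(t)/t^{\alpha_i-1}$ is bounded and bounded away from zero on $(0,1]$;
\item\label{D2} an {\em initial condition} $g_0=K*\mu$, where $\mu_1,\dots,\mu_d$ are nonnegative Radon measures on $\R_+$;
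\item\label{D3} a {\em drift} $b\colon\R^d_+\to\R^d$ with $b_i(x)\ge0$ whenever $x_i=0$, {\em branching rates} $\gamma\colon\R^d_+\to(0,\infty)^d$, and {\em jump kernels} $\pi_i(x,dz)$ on $(0,\infty)$ and $\nu_0(x,d\zeta)$ on $\R^d_+\setminus\{0\}$.
\end{enumerate}
With $\mathrm e_i$ the $i$th unit vector, the associated characteristic triplet, relative to the truncation function $\zeta\mapsto\zeta$, is
\begin{equation}\label{triplet}
\Big(b(x)+\int\zeta\,\nu_0(x,d\zeta),\ \ \diag\big(x_i\gamma_i(x)\big),\ \ \nu_0(x,\cdot)+\sum_i x_i\int\delta_{z\mathrm e_i}\,\pi_i(x,dz)\Big).
\end{equation}
The solution concept is that of \citet{ACLP}.

\begin{definition}
A {\em nonnegative weak $L^2$ solution} of \eqref{SVE} is a pair $(X,Z)$ on some filtered probability space with the following properties. The process $X$ is predictable and $\R^d_+$-valued, with paths in $L^2_{\rm loc}$. The process $Z$ is an It\^o semimartingale with $Z_0=0$ whose differential characteristics are \eqref{triplet} evaluated at $X$. Equation \eqref{SVE} holds $\P\otimes dt$-a.e.
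\end{definition}

For a fixed $\rho\in(1,2)$, we measure signed jump measures by the weighted variation norms $\|\pi\|=\int(z^\rho+z^2)|\pi|(dz)$ and $\|\nu\|=\int(|\zeta|+|\zeta|^2)|\nu|(d\zeta)$. The main result is the following.

\begin{theorem}\label{T_main}
Consider data as in \ref{D1}--\ref{D3}. Assume there are $\rho\in(1,2)$ and $c_0\ge1$ such that, for all $i$ and all $x,x'\in\R^d_+$,
\begin{gather}
c_0^{-1}\le\gamma_i(x)\le c_0,\qquad \|\pi_i(x)\|\le c_0,\qquad \|\nu_0(0)\|\le c_0,\label{L1}\\
|b(x)-b(x')|+\|\nu_0(x)-\nu_0(x')\|\le c_0|x-x'|,\label{L2}\\
(1+x_i)\big(|\gamma_i(x)-\gamma_i(x')|+\|\pi_i(x)-\pi_i(x')\|\big)\le c_0|x-x'|.\label{L3}
\end{gather}
Then \eqref{SVE} has a nonnegative weak $L^2$ solution $(X,Z)$, and its law is unique.
\end{theorem}

Given \eqref{L1}, condition \eqref{L3} says that $\gamma_i,\pi_i$ and the characteristics $x_i\gamma_i,x_i\pi_i$ are Lipschitz. For continuous solutions, local conditions suffice.

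\begin{theorem}\label{T_local}
Consider data as in \ref{D1}--\ref{D3} with $\nu_0=0$ and $\pi_i=0$ for all $i$. If $b$ and $\gamma$ are locally Lipschitz on $\R^d_+$, then any two nonnegative weak solutions of \eqref{SVE} with continuous paths have the same law.
\end{theorem}

\begin{example}
\begin{enumerate}\itemsep0em
\item The kernels $t^{\alpha-1}e^{-ct}$ with $\alpha\in(\frac12,1]$ and $c\ge0$ satisfy \ref{D1}. So does every nonzero bounded completely monotone kernel, with $\alpha=1$. Rough and Markovian coordinates can thus be mixed.
\item Every constant $g_0\in\R^d_+$ satisfies \ref{D2}, by Lemma~\ref{L_res}(ii).
\item Let $b$ and $\gamma$ in \eqref{model} be as in Theorem~\ref{T_local}, with $|b(x)|^2+\sum_ix_i\gamma_i(x)\le C(1+|x|^2)$. A continuous nonnegative solution exists by \citet[Theorem~3.6]{ALP19}. Hence \eqref{model} is weakly well posed.
\end{enumerate}
\end{example}

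The proofs use a critical branching random walk on the time axis, defined in Section~\ref{S_particles}. It depends on a small time scale $\tau$. Particles of type $i$ have mass $\eps_i=\tau^{\alpha_i}$, and their offspring law depends on an empirical version of $X$. Fix $T>0$ and a bounded measurable $f\colon\R_+\to\R^d_+$ that vanishes outside $[0,T]$. Let $u$ be the value function of the particle system for the discrete analogue of the payoff $\exp(-\int f^\top X\,dt)$, and let $\Delta_eu$ be its change when one particle $e$, of mass $\eps_e$, is added. Set
\[
N=N_\tau=1\vee\sup\frac{|\Delta_e\Delta_{e'}u|}{\eps_e\eps_{e'}},
\]
where the supremum runs over all times, states and pairs of particles. This number is finite, but the trivial bound is a negative power of $\tau$. The key step is the following a priori estimate, proved in Section~\ref{S_apriori}.

\begin{theorem}\label{T_apriori}
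Under the assumptions of Theorem~\ref{T_main}, $\lim_{\tau\to0}\tau^\delta N_\tau=0$ for every $\delta>0$.
\end{theorem}

To prove it we bound third differences of $u$. Three small families are added to the population and made to branch at the rates of the unperturbed system. Usually at least one of them nearly dies out, which makes the third difference small. The error in this construction is the response of the population to the added families, and by scaling it has exactly the size we need to beat. We gain a power on it from a martingale square function estimate, which needs no lower bound on the population. The response at one scale is then controlled by second differences at a much coarser scale, and finitely many iterations finish the proof.

The second ingredient, proved in Section~\ref{S_unique}, compares the particle system with any solution.

\begin{theorem}\label{T_compare}
Under the assumptions of Theorem~\ref{T_main}, there are $c>0$ and numbers $\Phi^\tau$, depending only on the data, $T$, $f$ and $\tau$, such that every nonnegative weak $L^2$ solution satisfies
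\[
\Big|\E\Big[e^{-\int_0^Tf(t)^\top X_t\,dt}\Big]-\Phi^\tau\Big|=O(N_\tau\tau^c),\qquad\tau\to0.
\]
\end{theorem}

Uniqueness follows at once from the last two theorems. Several devices in their proofs are classical. Proving uniqueness through an approximate backward equation goes back to \citet{SV79}. Branching descriptions of the affine rough square-root process appear in \citet{JR16} and \citet{Zit26}. Poisson sampling of branching processes is developed in \citet{KR11}. Lemma~\ref{L_switch} uses a spine, and the passage between differences of different orders is a Marchaud-type argument. To our knowledge, Theorem~\ref{T_apriori} and the response estimate in Lemma~\ref{L_response} are new.

We do not treat non-diagonal kernels or diffusion matrices, or rates $\gamma_i$ that vanish. We also do not reach the H\"older coefficients allowed by \citet{BP03} in the Markovian case.

Section~\ref{S_exist} derives existence and stability from the theory of \citet{ACLP}, whose results we cite with the numbering of the arXiv version. Section~\ref{S_app} contains the applications, and the appendix collects two facts about kernels.

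\section{Branching approximation and first order estimates}\label{S_particles}

We work under the assumptions of Theorem~\ref{T_main}, with $T$ and $f$ fixed as above, and begin with two normalizations. First, \ref{D3} and \eqref{L2} give $b_i(x)\ge-c_0x_i$. By Lemma~\ref{L_res}(i), a solution of \eqref{SVE} also solves the equation with driver $Z+c_0\int_0^\cdot X_s\,ds$, the same $\mu$, and a new kernel satisfying \ref{D1}. We may therefore assume $b\ge0$. Second, after multiplying $X$ by a small constant, we may assume $4q\le\gamma_i\le\frac12$ for some $q>0$.

The parameter $\tau>0$ is always taken small enough. Put
\[
H=\min_i\alpha_i-\tfrac12,\qquad \eps_i=\tau^{\alpha_i},\qquad h=\tau^{1+H/4},
\]
so that $\eps_i^2\le h\le\tau/2$. Constants $C$ may depend on the data, $T$ and $f$, but not on $\tau$, times or states. We write $a\lesssim a'$ if $a\le C(\log\frac1\tau)^Ca'$.

Let $p_i$ be the resolvent of $K_i/\eps_i$. By Lemma~\ref{L_res}(i) it is a sub-probability density with renewal measure
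\begin{equation}\label{G}
G_i(ds)=\sum_{n\ge0}p_i^{*n}(ds)=\delta_0(ds)+\eps_i^{-1}K_i(s)\,ds .
\end{equation}
In particular, $C^{-1}r^{\alpha_i}/\eps_i\le G_i([0,r))\le Cr^{\alpha_i}/\eps_i$ for $\tau\le r\le1$.

With $\chi(y)=(2-\tau y)^+\wedge1$, set $\gamma^\tau_i(x)=\chi(x_i)\gamma_i(x)+(1-\chi(x_i))\gamma_i(0)$. Define $\pi^\tau_i$ in the same way, and then restrict it to $(\eps_i,\infty)$. These coefficients satisfy \eqref{L1} and \eqref{L3} with a constant independent of $\tau$, and they are constant on $\{x_i\ge2/\tau\}$.

A {\em particle} is a pair $e=(y,i)$ with date $y\in[0,\infty]$, type $i$ and mass $\eps_e=\eps_i$. Particles are ordered by date and then by type. A {\em child} of $(y,i)$ is a particle $(y+Y,i)$, where $Y$ is drawn independently with density $p_i$, the missing mass being placed at $\infty$. A {\em state at time $t$} is a pair $S=(\omega,\xi)$ of finite point measures. The first lists the {\em pending} particles, dated at least $t$. The second lists the {\em records}, which are particles dated at most $t$. The records define a vector $\hat x=\hat x(t,\xi)$ by
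\[
\hat x_i(t,\xi)=\frac{\eps_i^2}{qh}\,\xi\big([t-h,t]\times\{i\}\big).
\]
The state evolves by two rules.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} At its date, a pending particle $e=(s,i)$ is removed. We call this an {\em event}. The particle is replaced by
\begin{itemize}\itemsep0em
\item two children, with probability $\frac12\gamma^\tau_i(\hat x)$;
\item a Poisson number of children with mean $z/\eps_i$, with probability $\eps_i^2\pi^\tau_i(\hat x,dz)$;
\item one child, with probability $1-\gamma^\tau_i(\hat x)-\eps_i\int z\,\pi^\tau_i(\hat x,dz)$;
\item the record $e$ and no child, with probability $q$;
\item nothing, with the remaining probability.
\end{itemize}
Particles with the same date are treated one at a time, in their order.
\item\label{R2} At time $s$, a child of $(s,i)$ is added at rate $b_i(\hat x)/\eps_i$. At rate $\nu_0(\hat x,d\zeta)$, independent Poisson numbers of children of $(s,1),\dots,(s,d)$ are added, with means $\zeta_1/\eps_1,\dots,\zeta_d/\eps_d$.
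\end{enumerate}
Since $\eps_i\int z\,\pi^\tau_i(\hat x,dz)\le c_0\eps_i^{2-\rho}$, each of the outcomes ``two children'', ``one child'' and ``nothing'' has probability at least $q$. The number of children has mean one and bounded second moment. Thus a particle $(y,i)$ and its descendants produce on average $G_i(I-y)$ events in a time set $I$. The mean immigration rate in \ref{R2} grows at most linearly in the number of records. By Gronwall's lemma, the number of events in a bounded interval is integrable.

The {\em value function} $u_t(S)\in[0,1]$ is the expectation of
\[
F(\xi)=\prod_{(s,i)\in\xi}\big(1-q^{-1}\eps_i^2f_i(s)\big)
\]
at any time after $T$, when the system starts from $S$ at time $t$. Particles dated after $T$ have no effect on $u$.

For a function $v=v_t(\omega,\xi)$ and $e=(y,i)$, define
\begin{gather*}
\sT_ev=v(\omega+\delta_e,\xi),\qquad \Delta_e=\sT_e-1,\qquad \sR_ev=v(\omega,\xi+\delta_e)-v(\omega,\xi),\\
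\sD_e=\int_0^\infty p_i(s)\,\Delta_{(y+s,i)}\,ds .
\end{gather*}
Thus $1+\sD_e$ adds one child of $e$, and $\exp(a\sD_e)$ adds a Poisson number of children with mean $a$. Let $\|v\|_\infty$, $\|v\|_1$ and $\|v\|_2$ be the suprema of $|v|$, $|\Delta_ev|/\eps_e$ and $|\Delta_e\Delta_{e'}v|/(\eps_e\eps_{e'})$ over times, states and pending particles. Then $N=1\vee\|u\|_2$. Telescoping twice gives
\begin{equation}\label{tele}
|(\sT_e^m-1)u-m\Delta_eu|\le\tfrac12m(m-1)\eps_e^2N .
\end{equation}
The choice $m=\lceil1/(\eps_e\sqrt N)\rceil$ yields $\|u\|_1\le2\sqrt N$.

For $e=(s,i)$, introduce the operators
\begin{align*}
\sB_e(x)&=\tfrac12\gamma^\tau_i(x)\sD_e^2+\eps_i^2\int\Big(\exp\big(\tfrac z{\eps_i}\sD_e\big)-1-\tfrac z{\eps_i}\sD_e\Big)\pi^\tau_i(x,dz),\\
\sI_s(x)&=\sum_i\frac{b_i(x)}{\eps_i}\sD_{(s,i)}+\int\Big(\exp\Big(\sum_i\frac{\zeta_i}{\eps_i}\sD_{(s,i)}\Big)-1\Big)\nu_0(x,d\zeta).
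\end{align*}
Since $\exp(a\sD_e)$ is a contraction, Taylor's formula gives
\begin{equation}\label{taylor}
\Big|\Big(\exp\big(\tfrac z{\eps_i}\sD_e\big)-1-\tfrac z{\eps_i}\sD_e\Big)v\Big|\le\min\big(z^2\|v\|_2,\,2z\|v\|_1\big)\le2z^\rho\|v\|_1^{2-\rho}\|v\|_2^{\rho-1}.
\end{equation}
Conditioning on the next transition shows that $v=u$ satisfies
\begin{align}
\Delta_ev_s(S)&=\big(q\sR_e+\sD_e+\sB_e(\hat x)\big)v_s(S)&&\text{if $e=(s,i)$ and no particle of $\omega$ precedes $e$,}\label{H1}\\
\partial_sv_s(S)&=-\sI_s(\hat x)v_s(S)&&\text{for a.e.\ $s$ before the first date in $\omega$,}\label{H2}
\end{align}
where $s\mapsto v_s(S)$ is absolutely continuous up to that date. We call a bounded function {\em harmonic} on a time interval if it has these properties there. A pending particle has no influence before its date. Hence $\sT^m_{(y,j)}u$ and $\sD_{(y,j)}u$ are harmonic on $[0,y)$.

We also need a perturbed version of the dynamics. In a {\em split system}, the records are divided as $\xi=\xi^0+\xi^1$, all records in $\xi^1$ have one type $i$, and new records are assigned to the two parts in a nonanticipative way. The rules \ref{R1}--\ref{R2} use $\hat x^0=\hat x(s,\xi^0)$ in place of $\hat x=\hat x(s,\xi)$. If $v$ is harmonic, then \eqref{H1}--\eqref{H2} show that $v_s(S_s)-\Acal^v_s$ is a martingale along a split system, where
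\[
\Acal^v=\sum_{\text{events }e}\big(\sB_e(\hat x^0)-\sB_e(\hat x)\big)v+\int\big(\sI_s(\hat x^0)-\sI_s(\hat x)\big)v\,ds .
\]
Simultaneous events count as successive steps. Each summand is evaluated after the removal of $e$ and before its outcome is drawn.

For an event $e$ of type $j$, put
\[
\dd_e=\min\Big(1,\frac{|\hat x-\hat x^0|}{1+\hat x^0_j}\Big)\one_{\{\hat x^0_j\le2/\tau\}} .
\]
For a given time window, define
\[
\Vcal=\E\Big[\sum_{\text{events }e}\eps_e^2\dd_e+\int|\hat x-\hat x^0|\,ds\Big],\qquad \Wcal=\E\Big[\sum_{\text{events }e}\eps_e^2\dd_e^2\Big],
\]
and let $|\Acal^v|$ be the total variation of $\Acal^v$ on the window. Since $\hat x\ge\hat x^0$, the bounds \eqref{L1}--\eqref{L3} and \eqref{taylor} give
\begin{align}
\E|\Acal^v|&\le C\,\Vcal\,(\|v\|_1+\|v\|_2),\label{A1}\\
\E|\Acal^u|&\le C\,\E\Big[\sum_{\text{events }e}\dd_e|\sD_e^2u|\Big]+C\,\Vcal N^{\rho/2}.\label{A2}
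\end{align}

The intervals $[ch,(c+1)h)$, $c\in\mathbb Z$, are called {\em cells}.

\begin{lemma}\label{L_count}
Consider a split system. Let $a_c$ be $\eps_i^2/h$ times the number of records of $\xi^1$ in cell $c$ at the end of the window. Then $\Vcal\lesssim\E\sum_cha_c$ and $\Wcal\lesssim\E\sum_cha_c^2$.
\end{lemma}

\begin{proof}
During cell $c$ we have $|\hat x-\hat x^0|\le\bar a_c:=(a_{c-1}+a_c)/q$. This bounds the time integral in $\Vcal$. Each event yields a record with conditional probability $q$. So, up to the factor $1/q$, we may sum over recorded events only.

Let $k\in\{1,2\}$. When the $(l+1)$st record of type $j$ in cell $c$ is added to $\xi^0$, we have $\hat x^0_j\ge l\eps_j^2/(qh)$. These records contribute to $\sum\eps_e^2\dd_e^k$ at most
\[
\sum_{0\le l\le2qh/(\tau\eps_j^2)}\frac{\eps_j^2\,\bar a_c^k}{1+l\eps_j^2/(qh)}\lesssim h\bar a_c^k .
\]
The records added to $\xi^1$ during the cell contribute at most $ha_c\min(1,\bar a_c)^k\le h\bar a_c^k$. Now sum over $j$ and $c$.
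\end{proof}

\begin{lemma}\label{L_record}
If $e=(s,i)$ with $s\le t$, then $|\sR_eu_t|\lesssim\eps_i^2N$. If $s<t-h$, then $|\sR_eu_t|\le C\eps_i^2$.
\end{lemma}

\begin{proof}
If $s<t-h$, the record affects only one factor of $F$, which gives the second claim. For the first, start a split system from $(\omega,\xi+\delta_e)$ with $\xi^1=\delta_e$, and assign all new records to $\xi^0$. Its expected payoff is $(1-q^{-1}\eps_i^2f_i(s))u_t(\omega,\xi)$. This differs from $u_t(\omega,\xi+\delta_e)$ by at most $\E|\Acal^u|$, taken over $[t,T+1)$. By \eqref{A1} and Lemma~\ref{L_count}, $\E|\Acal^u|\lesssim\eps_i^2N$.
\end{proof}

The next lemma shows that the effect of a particle depends only weakly on its date.

\begin{lemma}\label{L_switch}
Let $t\le s\le y\le s+1$, $e=(s,i)$, $e'=(y,i)$ and $m\ge1$. Then
\begin{align}
\big|\eps_i^{-1}\sD_eu_t-\eps_i^{-1}\sD_{e'}u_t\big|&\lesssim N(y-s)^{\alpha_i},\label{sw1}\\
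\big|\eps_i^{-1}\sD_eu_t-(m\eps_i)^{-1}(\sT_{e'}^m-1)u_t\big|&\lesssim N\big(m\eps_i+(y-s)^{\alpha_i}\big).\label{sw2}
\end{align}
\end{lemma}

\begin{proof}
Run the particle system from $S$ at time $t$. For $r\ge t$, let $S_{r,i}$ be its state once all particles up to and including $(r,i)$ have been treated, and set
\[
\Xi(r)=\E\big[\big(q\sR_{(r,i)}+\sB_{(r,i)}(\hat x)\big)u_r(S_{r,i})\big].
\]
Then $\Xi=0$ on $(T,\infty)$, and $|\Xi|\lesssim\eps_i^2N$ by Lemma~\ref{L_record} and \eqref{taylor}.

Add an independent line of descent that starts with $(y,i)$ and in which every particle has exactly one child. Members of the line are treated after equal particles of the system. The line creates no records, so it does not affect the system. Along the union, $u$ is a martingale except at the events of the line. By \eqref{H1}, its conditional mean increment at such an event $(r,i)$ is $-(q\sR_{(r,i)}+\sB_{(r,i)}(\hat x))u_r(S_{r,i})$. The initial value is $\sT_{e'}u_t(S)$, and the final value has mean $u_t(S)$. Therefore
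\[
\Delta_{e'}u_t(S)=\int\Xi(y+r)\,G_i(dr),\qquad \sD_{e'}u_t(S)=\eps_i^{-1}\int_0^\infty\Xi(y+r)K_i(r)\,dr,
\]
where the second formula follows from the first and \eqref{G}. The same formulas hold with $(e,s)$ in place of $(e',y)$. Lemma~\ref{L_shift} now gives \eqref{sw1}. Also $|\Delta_{e'}u_t-\sD_{e'}u_t|=|\Xi(y)|\lesssim\eps_i^2N$. Together with \eqref{sw1} and \eqref{tele}, this gives \eqref{sw2}.
\end{proof}

\section{Second order a priori estimate}\label{S_apriori}

This section contains the proof of Theorem~\ref{T_apriori}. For $m\in\{1,2,4,\dots\}$ and $r\in(0,1]$, define
\[
n_j(m)=\sup_y\frac{\|(\sT_{(y,j)}^m-1)^2u\|_\infty}{(m\eps_j)^2},\qquad \bar n(r)=\sup\{n_j(m)\colon 1\le j\le d,\ m\eps_j\ge r^{\alpha_j}\}.
\]
The function $\bar n$ is nonincreasing and satisfies $\bar n(r)\le2r^{-2}$. Moreover, $\bar n(\tau)$ dominates every $n_j(m)$. Put $r_0=4^{-8/H}$.

The bound \eqref{A1} gives $\E|\Acal^u|\le C\Vcal N$. The next lemma improves on this by bringing in a scale much coarser than the window.

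\begin{lemma}\label{L_response}
For any split system on a window $[t,t+r)$ with $\tau\le r\le r_0$,
\[
\E|\Acal^u|\lesssim\Vcal\big(\bar n(r^{1-H/4})+Nr^{H/8}+N^{\rho/2}\big)+N\,\Wcal^{1/2}\big(r^{1+H}+\Vcal\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{A2}, it suffices to bound $\E\sum\dd_e|\sD_e^2u|$ over the events of one type $j$. Write $\eps=\eps_j$, $\alpha=\alpha_j$ and $\beta=\alpha(1-H/2)$, so that $2\beta-1\ge H$. For $k\ge0$, set $\eta_k=2^k\eps$ and $\ell_k=\eta_k^{1/\beta}$. Let $k_*$ be the largest $k$ with $\ell_k\le r$. Then $1\le k_*\le C\log\frac1\tau$ and $r^\beta/2<\eta_{k_*}\le r^\beta$.

For $s\in[t,t+r)$, let $e_k$ be the particle of type $j$ whose date is the first multiple of $\ell_k$ strictly after $s$. Define
\[
w_0=\eps^{-1}\sD_{e_0}u_s,\qquad w_k=\eta_k^{-1}\big(\sT_{e_k}^{2^k}-1\big)u_s,\qquad v_k=w_{k-1}-w_k,\qquad 1\le k\le k_* .
\]
With $e=(s,j)$ we have the decomposition
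\begin{equation}\label{decomp}
\eps^{-2}\sD_e^2u=\eps^{-1}\sD_e\big(\eps^{-1}\sD_eu-w_0\big)+\eps^{-1}\sD_ew_{k_*}+\eps^{-1}\sum_{k=1}^{k_*}\sD_ev_k .
\end{equation}
We bound the first two terms pointwise and the last one on average.

By \eqref{sw1}, the first term is $\lesssim N\ell_0^\alpha/\eps\le N\eps^{H/2}\le Nr^{H/8}$ in absolute value.

For the second term, let $m'$ be the least power of two with $\eta'=m'\eps\ge r^{\alpha(1-H/4)}$. Since $r\ge\tau$, we have $\eta'\le2r^{\alpha(1-H/4)}$. Hence $\eta'/\eta_{k_*}\le4r^{H/8}\le1$. The function $\eta_{k_*}w_{k_*}$ is a difference of two translates of $u$, so \eqref{sw2} gives
\[
\Big|\eps^{-1}\sD_ew_{k_*}-\frac1{\eta'}\big(\sT_{e_{k_*}}^{m'}-1\big)w_{k_*}\Big|\lesssim N\,\frac{\eta'+r^\alpha}{\eta_{k_*}}\lesssim Nr^{H/8}.
\]
The operator $\sT_{e_{k_*}}^{2^{k_*}}-1$ is a sum of $\eta_{k_*}/\eta'$ translates of $\sT_{e_{k_*}}^{m'}-1$. Therefore
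\[
\frac1{\eta'}\big|\big(\sT_{e_{k_*}}^{m'}-1\big)w_{k_*}\big|\le n_j(m')\le\bar n(r^{1-H/4}).
\]

Now fix $k$. By Lemma~\ref{L_switch} and $\ell_k^\alpha\le\eta_k$, both $w_{k-1}$ and $w_k$ differ from $\eps^{-1}\sD_eu$ by $\lesssim N\eta_k$. Together with the definition of $N$, this gives
\[
\|v_k\|_\infty\lesssim N\eta_k,\qquad \|v_k\|_1+\|v_k\|_2\le CN/\eta_k .
\]
The multiples of $\ell_{k-1}$ and $\ell_k$ cut the window into at most $Cr/\ell_k$ blocks. On each block $e_{k-1}$ and $e_k$ are fixed, so $v_k$ is harmonic there. Let $V$ be $v_k$ evaluated along the split system on one block. It is the sum of a martingale and $\Acal^{v_k}$. Expanding $V^2$ and taking expectations gives
\[
\E\sum(\text{jumps of }V)^2\le\|v_k\|_\infty^2+2\|v_k\|_\infty\,\E|\Acal^{v_k}| .
\]
At an event $e$, the outcomes ``nothing'' and ``one child'' each have probability at least $q$. They lead to values of $V$ whose conditional means differ by $\sD_ev_k$. So the conditional second moment of the jump is at least $\frac q2(\sD_ev_k)^2$. We sum over the blocks, and use \eqref{A1} and $\eta_k^2/\ell_k=\ell_k^{2\beta-1}\le r^H$. The result is
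\[
\E\sum_{\text{events }e}(\sD_ev_k)^2\lesssim N^2\big(r^{1+H}+\Vcal\big).
\]
By the Cauchy--Schwarz inequality,
\[
\E\sum_{\text{events }e}\dd_e\,\eps\,|\sD_ev_k|\lesssim N\,\Wcal^{1/2}(r^{1+H}+\Vcal)^{1/2}.
\]
To conclude, multiply \eqref{decomp} by $\eps^2\dd_e$, sum over the events, and insert the three bounds.
\end{proof}

We next estimate a small family that branches in a frozen environment.

\begin{lemma}\label{L_family}
Let $m$ copies of $(t,i)$ and their descendants evolve by \ref{R1} alone, with a deterministic function of time in place of $\hat x$. Put $\eta=m\eps_i$, and let $r\le1$ satisfy $r^{\alpha_i}=L\eta$ for some $L\ge1$. Let $M$ be the mass pending at time $t+r$. Let $a_c$ be $\eps_i^2/h$ times the number of events in cell $c$ before time $t+r$. Then
\[
\E\sum_cha_c\le CL\eta^2,\qquad \E\sum_cha_c^2\le CL^3\eta^4r^{-1-H/4},\qquad \E[M^{2/3}]\le C\eta^{2/3}L^{-1/3}.
\]
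\end{lemma}

\begin{proof}
We drop the index $i$ and measure time from $t$. Note that $r\ge\tau$ and $G([0,r))\le CLm$. The first bound follows, since its left-hand side equals $\eps^2mG([0,r))$.

Let $I_c$ be the part of cell $c$ in $[0,r)$. Consider an ordered pair of events in $I_c$. The two events may have different initial ancestors. Otherwise they coincide, or one descends from the other, or their lines split at an earlier event. Counting these cases bounds the second moment of the number of events in $I_c$ by
\[
m^2G(I_c)^2+mG(I_c)\Big(1+\frac2\eps\int_0^hK\Big)+Cm\int_{[0,r)}\Big(\frac1\eps\int_{I_c}K(y-s)\,dy\Big)^2G(ds),
\]
where $K=0$ on $(-\infty,0)$. We have $\int_0^hK\le C\eps$ and
\[
\sum_c\Big(\int_{I_c}K(y-s)\,dy\Big)^2\le h\int_0^rK^2\le Chr^{2\alpha-1}.
\]
Summing over $c$ and multiplying by $\eps^4/h$ gives $\E\sum_cha_c^2\le CL\eta^2(\eps^2/h+r^{2\alpha-1})$. Since $\eps^2/h=\tau^{2\alpha-1-H/4}\le r^{2\alpha-1-H/4}$ and $r^{2\alpha}=L^2\eta^2$, the second bound follows.

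For the third bound, fix $a>0$ and put $z_0=1-e^{-\eps/a}$. Let $\phi(y)=1-\E[e^{-M_y/a}]$, where $M_y$ is the mass pending at time $r$ when we start from one particle dated $y$. Then $\phi=z_0$ on $[r,\infty]$. Also $\phi\le z_0$ everywhere, because the mean number of pending particles is one. Write $\sP\phi(y)=\E\,\phi(y+Y)$, with $Y$ the delay of a child. We have $1-(1-x)^n\le nx-x^2\one_{\{n\ge2\}}$ for $x\in[0,1]$. Hence
\[
\phi\le\Psi(\sP\phi)\quad\text{on }[0,r),\qquad\text{where }\Psi(x)=x-qx^2 .
\]
Define $\phi_0=z_0$. Let $\phi_{n+1}=\Psi(\sP\phi_n)$ on $[0,r)$ and $\phi_{n+1}=z_0$ on $[r,\infty]$. The map $\Psi$ is increasing on $[0,1]$ and $\Psi(x)\le x$. By induction, each $\phi_n$ is nondecreasing in $y$, and $\phi\le\phi_{n+1}\le\phi_n$. The limit $\bar\phi$ is nondecreasing and solves $\bar\phi=\sP\bar\phi-q(\sP\bar\phi)^2$ on $[0,r)$. Iterating this equation along a renewal sequence gives
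\[
\bar\phi(0)=z_0-q\int_{[0,r)}(\sP\bar\phi)^2\,dG\le z_0-q\,\bar\phi(0)^2\,G([0,r)).
\]
Thus $\phi(0)^2\le C\eps^2/(ar^\alpha)$, and so
\[
\P(M>a)\le C\big(1-\E[e^{-M/a}]\big)\le Cm\phi(0)\le C\eta\,(ar^\alpha)^{-1/2}.
\]
Markov's inequality also gives $\P(M>a)\le\eta/a$. We use the first estimate for $a\le r^\alpha$ and the second for $a>r^\alpha$. Integration then gives $\E[M^{2/3}]\le C\eta\,r^{-\alpha/3}$, which is the third bound.
\end{proof}

\begin{lemma}\label{L_third}
Let $e=(t,i)$, $m\ge1$, $\eta=m\eps_i$ and $L\ge1$. Assume $r=(L\eta)^{1/\alpha_i}\le r_0$. Then
\[
\eta^{-2}\|(\sT_e^m-1)^3u\|_\infty\lesssim\frac NL+L\,\bar n(r^{1-H/4})+LN^{\rho/2}+L^2Nr^{H/8}.
\]
\end{lemma}

\begin{proof}
The function $(\sT_e^m-1)^3u$ is harmonic on $[0,t)$, so it suffices to bound it at time $t$. Fix a state $S$ and run the particle system from it. Call this the background, and denote its state by $(\omega^0,\xi^0)$.

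Add three families, each started from $m$ copies of $e$. They evolve by \ref{R1} with the background value $\hat x(s,\xi^0)$, and their particles are treated after equal background particles. Given the background, the families are independent and Lemma~\ref{L_family} applies to each. For $J\subset\{1,2,3\}$, the background and the families in $J$ form a split system, in which $\xi^1$ holds the records of those families. Lemmas~\ref{L_count} and~\ref{L_family} give, on $[t,t+r)$,
\[
\Vcal\lesssim L\eta^2\le r^{1+H},\qquad \Wcal\lesssim L^3\eta^4r^{-1-H/4}.
\]
By Lemma~\ref{L_response}, $\sT_e^{|J|m}u_t(S)$ differs from the mean of $u_{t+r}$ along this split system by
\begin{equation}\label{err}
\lesssim\eta^2\big(L\,\bar n(r^{1-H/4})+LN^{\rho/2}+L^2Nr^{H/8}\big).
\end{equation}

At time $t+r$ we delete the records of $\xi^1$ one by one, using Lemma~\ref{L_record}. Those dated before $t+r-h$ cost at most $CL\eta^2$ on average. The expected number of the others is at most $3mG_i([r-h,r))\le Cmhr^{\alpha_i-1}/\eps_i$. They cost
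\[
\lesssim N\eta\,hr^{\alpha_i-1}=NL\eta^2h/r\le NL\eta^2\tau^{H/4}.
\]
Both costs are dominated by \eqref{err}.

Let $\sT^{(1)},\sT^{(2)},\sT^{(3)}$ be the operators that add the pending particles of the three families at time $t+r$, and let $M_1,M_2,M_3$ be the corresponding masses. Take the alternating sum over $J$. Up to the error \eqref{err}, the quantity $(\sT_e^m-1)^3u_t(S)$ equals
\[
\E\big[(\sT^{(1)}-1)(\sT^{(2)}-1)(\sT^{(3)}-1)u_{t+r}(\omega^0,\xi^0)\big].
\]
By the definition of $N$, the integrand is bounded by $2N\min_{k\ne l}M_kM_l\le2N(M_1M_2M_3)^{2/3}$. By conditional independence and Lemma~\ref{L_family}, this has expectation at most $CN\eta^2/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_apriori}]
Suppose the claim fails. Then there are $\delta>0$ and a sequence $\tau\to0$ along which $N\ge\tau^{-\delta}$. We work along this sequence. Call $a\in(0,1]$ {\em good} if, for some $c>0$, we eventually have $\bar n(\tau^a)\le\tau^cN$. Since $\bar n(r)\le2r^{-2}$, the number $\min(1,\delta/4)$ is good.

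Let $a$ be good with exponent $c$. We show that $a'=\min(1,a/(1-H/4))$ is good. With $D=\sT_e^m-1$, we have $\sT_e^{2m}-1=2D+D^2$, and hence $(\sT_e^{2m}-1)^2=4D^2+4D^3+D^4$. Since $\|D^4u\|_\infty\le2\|D^3u\|_\infty$, it follows that
\begin{equation}\label{double}
n_i(m)\le n_i(2m)+\tfrac32(m\eps_i)^{-2}\sup_y\|(\sT_{(y,i)}^m-1)^3u\|_\infty .
\end{equation}
Let $m$ be a power of two with $\tau^{a'\alpha_i}\le m\eps_i<\tau^{a\alpha_i}$. Apply Lemma~\ref{L_third} with $L=\tau^{-c'}$ for a small $c'>0$. Then $\tau^{a'}\le r\le\tau^{a-2c'}$, so $r^{1-H/4}\ge\tau^a$. The last term in \eqref{double} is therefore
\[
\lesssim N\big(\tau^{c'}+\tau^{c-c'}+\tau^{\delta(1-\rho/2)-c'}+\tau^{(a-2c')H/8-2c'}\big)\lesssim N\tau^{c'},
\]
provided $c'$ is small enough in terms of $a,c,\delta,\rho$ and $H$. There are at most $C\log\frac1\tau$ such values of $m$. Summing \eqref{double} over them gives $\bar n(\tau^{a'})\lesssim(\tau^c+\tau^{c'})N$, so $a'$ is good. After finitely many steps we find that $1$ is good.

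It remains to pass to mixed differences. Fix particles $e,e'$ of types $i,j$, and put
\[
B(m,m')=\frac{\|(\sT_e^m-1)(\sT_{e'}^{m'}-1)u\|_\infty}{m\eps_i\,m'\eps_j}.
\]
The identity $2D=(\sT_e^{2m}-1)-D^2$ gives
\[
B(m,m')\le B(2m,m')+n_i(m)\frac{m\eps_i}{m'\eps_j},
\]
and there is a symmetric inequality in $m'$. Start from $m=m'=1$ and always double the smaller of the two masses. Each step costs at most $\bar n(\tau)$. After at most $C\log\frac1\tau$ steps both masses are at least one, and then $B\le2$. Hence $N\le2+C\log(1/\tau)\,\bar n(\tau)$. Since $1$ is good, the right-hand side is $2+o(N)$. This contradicts $N\to\infty$.
\end{proof}

\section{Uniqueness of weak $L^2$ solutions}\label{S_unique}

We keep the normalizations of Section~\ref{S_particles}. Let $\Phi^\tau$ be the mean of $u_0(\omega,0)$ when the particles of type $i$ in $\omega$ form independent Poisson processes on $[0,T]$ with intensities $\eps_i^{-1}(p_i*\mu_i)(y)\,dy$. We prove a stopped version of Theorem~\ref{T_compare}.

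\begin{lemma}\label{L_compare}
Let $X\ge0$ be predictable with paths in $L^2_{\rm loc}$, and suppose it satisfies \eqref{SVE} for an It\^o semimartingale $Z$. Let $\sigma\le T$ be a stopping time. Assume that the characteristics of $Z$ are given by \eqref{triplet} on $[0,\sigma]$, and that $\E\int_0^\sigma|X_t|^2dt<\infty$. Then, with $c=\frac12\min(H,2-\rho)$,
\[
\Big|\E\Big[e^{-\int_0^Tf(t)^\top X_t\,dt}\Big]-\Phi^\tau\Big|\le\P(\sigma<T)+O(N_\tau\tau^c).
\]
\end{lemma}

\begin{proof}
We attach to $X$ a random state of the particle system and show that $u$ is almost a martingale along it.

\emph{Step 1: the state.} Enlarge the probability space by an independent Poisson random measure. Use it to construct records $\xi_t$ that, given $(X,Z)$, are Poisson with intensity $q\eps_i^{-2}X^i_s\,ds$ for type $i$. Put $\hat X_t=\hat x(t,\xi_t)$. The Laplace functional of a Poisson process gives
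\begin{equation}\label{laplace}
\E[F(\xi_T)]=\E\Big[e^{-\int_0^Tf(t)^\top X_t\,dt}\Big].
\end{equation}
Let $Y^i_t=Z^i_t+\eps_i^{-1}\int_0^tX^i_s\,ds$. For $t\le y\le T$, define
\[
\lambda_t(y,i)=\eps_i^{-1}\Big((p_i*\mu_i)(y)+\int_0^tp_i(y-s)\,dY^i_s\Big).
\]
By Lemma~\ref{L_res}(i), $X^i=\eps_i\,p_i*(\mu_i+dY^i)$. Hence $\lambda_y(y,i)=\eps_i^{-2}X^i_y$ for a.e.\ $y$.

Apply Lemma~\ref{L_res}(ii) to $p_i$, and let $\vartheta_a$ be the resulting measures. The stochastic Fubini theorem gives, for a.e.\ $t<y$,
\[
\eps_i\lambda_t(y,i)=\int_{(t,y]}p_i(y-s)\,\mu_i(ds)+\eps_i^{-1}\int_{[0,t]}X^i_{t-s}\,\vartheta_{y-t}(ds)\ge0 .
\]
By right-continuity in $t$, for a.e.\ $y$ we have $\lambda_t(y,i)\ge0$ for all $t<y$, almost surely. The same Fubini theorem shows that $\Lambda_t=\sum_i\int_t^T\lambda_t(y,i)\,dy$ satisfies
\begin{equation}\label{Lambda}
d\Lambda_t=\sum_i\eps_i^{-1}\Big(\int_t^Tp_i(y-t)\,dy\Big)dY^i_t-\sum_i\eps_i^{-2}X^i_t\,dt .
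\end{equation}
Let $\Pi_tv$ be the average of $v(\omega,\xi_t)$ over a Poisson configuration $\omega$ with intensity $\lambda_t$ on $(t,T]\times\{1,\dots,d\}$. Then $\Pi_0u_0=\Phi^\tau$ and $\Pi_Tu_T=F(\xi_T)$.

\emph{Step 2: the drift of $\Pi_tu_t$.} Let $\mathbf e=(e_1,\dots,e_n)$ have distinct dates in $(0,T]$, and let $y_*$ be the earliest one, with $y_*=\infty$ if $n=0$. Put
\[
A_t(\mathbf e)=\one_{\{t<y_*\}}\exp(-\Lambda_t)\prod_{k=1}^n\lambda_t(e_k)\ u_t\Big(\sum_k\delta_{e_k},\xi_t\Big).
\]
Write $\int d\mathbf e$ for $\sum_{n\ge0}\frac1{n!}\int de_1\cdots de_n$. Then $\Pi_tu_t=\int A_t(\mathbf e)\,d\mathbf e$. For a.e.\ $\mathbf e$, the finite dimensional It\^o formula writes $A(\mathbf e)$ as a local martingale plus a process $V(\mathbf e)$ of finite variation, in which we include the final jump at $y_*$. On $[0,\sigma]$, the process $\int V(\mathbf e)\,d\mathbf e$ has a time density with four contributions.

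\begin{enumerate}[label=(\alph*)]
\item An increment $\zeta$ of $Y$ at time $t$ adds $\zeta_i\eps_i^{-1}p_i(\cdot-t)$ to the intensity of type $i$. This replaces $\Pi_tu_t$ by $\Pi_t\exp(\sum_i\zeta_i\eps_i^{-1}\sD_{(t,i)})u_t$. Applying the generator of $Y$ to this function of $\zeta$, at $\zeta=0$, gives
\[
\Pi_t\Big[\sum_i\eps_i^{-2}X^i_t\big(\sD_{(t,i)}+\sB^0_{(t,i)}(X_t)\big)u_t+\sI_t(X_t)u_t\Big].
\]
Here $\sB^0$ is defined like $\sB$, with $\gamma_i,\pi_i$ in place of $\gamma^\tau_i,\pi^\tau_i$.
\item The last term of \eqref{Lambda} contributes $\sum_i\eps_i^{-2}X^i_t\,\Pi_tu_t$. The jump at $y_*$ contributes $-\sum_i\eps_i^{-2}X^i_t\,\Pi_t\sT_{(t,i)}u_t$, because $\lambda_y(y,i)=\eps_i^{-2}X^i_y$. The sum of the two is $-\sum_i\eps_i^{-2}X^i_t\,\Pi_t\Delta_{(t,i)}u_t$.
\item The time derivative \eqref{H2} contributes $-\Pi_t\sI_t(\hat X_t)u_t$.
\item The compensator of $\xi$ contributes $\sum_iq\eps_i^{-2}X^i_t\,\Pi_t\sR_{(t,i)}u_t$.
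\end{enumerate}
By \eqref{H1}, the four contributions add up to
\[
\mathcal R_t=\Pi_t\Big[\sum_i\eps_i^{-2}X^i_t\big(\sB^0_{(t,i)}(X_t)-\sB_{(t,i)}(\hat X_t)\big)u_t+\big(\sI_t(X_t)-\sI_t(\hat X_t)\big)u_t\Big].
\]

We now justify taking expectations. The first and second derivatives of a Poisson law in a direction $k$ of the intensity have total variation at most $2\|k\|_{L^1}$ and $4\|k\|_{L^1}^2$. Consequently, the total variation of $V(\mathbf e)$ on $[0,\sigma]$, integrated over $\mathbf e$, is at most
\[
C_\tau\int_0^\sigma(1+|X_t|+|\hat X_t|)\,dt,
\]
and this has finite mean. Since $A(\mathbf e)\ge0$, for a.e.\ $\mathbf e$ the stopped local martingale is bounded below by an integrable random variable. It is therefore a supermartingale. Integrating over $\mathbf e$ gives $\E[\Pi_\sigma u_\sigma]\le\Phi^\tau+\E\int_0^\sigma\mathcal R_t\,dt$. The same argument for the nonnegative harmonic function $1-u$ gives the reverse inequality. Thus
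\begin{equation}\label{dynkin}
\E[\Pi_\sigma u_\sigma]=\Phi^\tau+\E\int_0^\sigma\mathcal R_t\,dt .
\end{equation}

\emph{Step 3: the error.} Compare $\sB^0(X_t)$ first with $\sB(X_t)$, and then $\sB(X_t)$ with $\sB(\hat X_t)$. The bounds \eqref{L1}--\eqref{L3} and \eqref{taylor} give
\[
|\mathcal R_t|\le CN\big(|X_t-\hat X_t|+\tau|X_t|^2+\tau^{(2-\rho)/2}|X_t|\big).
\]
The last two terms come from the cutoff $\chi$ and from the omitted jumps of size at most $\eps_i$.

On $[0,\sigma]$, the process $X$ agrees with $X'=K*(\mu+dZ^\sigma)$. We extend both by zero to negative times. The stopped process $Z^\sigma$ is the sum of a process of integrable variation and a square integrable martingale. Lemma~\ref{L_shift} therefore gives
\[
\E\int_0^T|X'_t-X'_{t-s}|\,dt\le Cs^H,\qquad s\le1 .
\]
Moreover, $\hat X^i_t-h^{-1}\int_{t-h}^tX^i_s\,ds$ is $\eps_i^2/(qh)$ times a compensated Poisson count. Its $L^1(\P\otimes dt)$ norm on $[0,\sigma]$ is at most $C\eps_ih^{-1/2}$. It follows that $\E\int_0^\sigma|X_t-\hat X_t|\,dt=O(\tau^{H/2})$, and so $\E\int_0^\sigma|\mathcal R_t|\,dt=O(N\tau^c)$.

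Finally, $\Pi_\sigma u_\sigma$ and $F(\xi_T)$ lie in $[0,1]$ and agree on $\{\sigma=T\}$. The lemma follows from \eqref{laplace} and \eqref{dynkin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_compare} and of uniqueness in Theorem~\ref{T_main}]
The triplet \eqref{triplet} satisfies the linear growth condition \eqref{LG} below. Under that condition, every weak $L^2$ solution has $\E\int_0^T|X_t|^2dt<\infty$ \citep[Theorem~1.4]{ACLP}. Lemma~\ref{L_compare} with $\sigma=T$ thus proves Theorem~\ref{T_compare}.

By Theorem~\ref{T_apriori}, $\E[\exp(-\int f^\top X\,dt)]=\lim_{\tau\to0}\Phi^\tau$ for every solution. As $T$ and $f$ vary, these numbers determine the law of $X$ on $L^2_{\rm loc}$. Integrating \eqref{SVE} gives $K*Z=\int_0^\cdot(X-g_0)\,ds$ \citep[Lemma~3.2]{ACLP}. Convolution with the resolvent of the first kind from Lemma~\ref{L_res}(ii) then shows that $Z$ is a measurable function of $X$. So the law of $(X,Z)$ is unique.
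\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_local}]
Fix $R>0$. Let $\psi\colon\R^d_+\to[0,1]$ be Lipschitz with compact support and equal to one on $\{|x|\le R\}$. The coefficients $\psi b$ and $\psi\gamma_i+1-\psi$ satisfy the assumptions of Theorem~\ref{T_main}.

Let $X$ and $\tilde X$ be continuous nonnegative solutions for the original coefficients. Let $\sigma$ and $\tilde\sigma$ be their exit times from $\{|x|<R\}$, capped at $T$. Lemma~\ref{L_compare} applies to both, with the modified coefficients and hence the same $\Phi^\tau$. Let $\tau\to0$ and use Theorem~\ref{T_apriori}. The two Laplace functionals then differ by at most $\P(\sigma<T)+\P(\tilde\sigma<T)$. This tends to zero as $R\to\infty$, because the paths are continuous.
\end{proof}

\section{Existence and stability}\label{S_exist}

We return to the original data, without the normalizations. Extend the triplet \eqref{triplet} to $\R^d$ by evaluating it at $x^+=(x_1^+,\dots,x_d^+)$, and denote the extension by $(\bar b,a,\nu)$. By \eqref{L1}--\eqref{L3}, the maps $\bar b$ and $a$ are continuous, $x\mapsto|\zeta|^2\nu(x,d\zeta)$ is continuous in total variation, and
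\begin{equation}\label{LG}
|\bar b(x)|^2+|a(x)|+\int|\zeta|^2\nu(x,d\zeta)\le C(1+|x|^2).
\end{equation}

Let $K^n$ be diagonal kernels with nonnegative nonincreasing entries $K^n_i\le CK_i$. By Lemma~\ref{L_shift}, for $\eta\in(0,H)$ and every $T$,
\begin{equation}\label{SS}
\sup_n\Big(\int_0^T\frac{|K^n(t)|^2}{t^{2\eta}}\,dt+\int_0^T\!\!\int_0^T\frac{|K^n(t)-K^n(s)|^2}{|t-s|^{1+2\eta}}\,ds\,dt\Big)<\infty .
\end{equation}
We use two results of \citet{ACLP}.
\begin{enumerate}[label={\rm(\Alph*)}]
\item\label{FA} Suppose the kernel satisfies \eqref{SS}, the initial condition is in $L^2_{\rm loc}$, and the triplet is continuous in the above sense and satisfies \eqref{LG}. Then an $\R^d$-valued weak $L^2$ solution exists. This is their Theorem~1.2.
\item\label{FB} Let $(X^n,Z^n)$ be weak $L^2$ solutions with kernels $K^n\to K$ and initial conditions $g_0^n\to g_0$ in $L^2_{\rm loc}$. Assume \eqref{SS}, and assume that the triplets satisfy \eqref{LG} with a common constant. Assume also that the associated generators, applied to any $C^2_c$ function, are continuous and converge locally uniformly to the generator of $(\bar b,a,\nu)$. Then $(X^n,Z^n)$ is tight in the product of $L^2_{\rm loc}$ and the Skorokhod space, and each limit point is a weak $L^2$ solution for the limiting data. This combines their Corollary~1.5, their Theorem~1.6, and the tightness argument at the end of their Section~4.
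\end{enumerate}

\begin{proof}[Proof of existence in Theorem~\ref{T_main}]
Let $K^n=K(\cdot+1/n)$ and $g_0^n=K^n*\mu$. Take solutions $(X^n,Z^n)$ from \ref{FA} for the extended triplet. Nonnegativity is preserved under $L^2_{\rm loc}$ limits, so by \ref{FB} it suffices to show that $X^n\ge0$.

Fix $n$ and $i$, and put $Y_t=\mu_i([0,t])+Z^{n,i}_t$. Since $K_i^n$ is smooth on $\R_+$, the integral
\[
U_t=\int_{[0,t]}K_i^n(t-s)\,dY_s
\]
is defined pathwise through integration by parts. It is a c\`adl\`ag version of $X^{n,i}$, with $U_0\ge0$ and no negative jumps. The process $\int\one_{\{U_{s-}\le0\}}dZ^{n,i}_s$ has no diffusion part, summable nonnegative jumps, and nonnegative remaining drift. It is therefore nondecreasing.

Suppose $U$ reaches a level $-\delta<0$, for the first time at $t_1$. Then $U<0$ on some interval $[t_0,t_1]$ with $t_0<t_1$, and $Y$ is nondecreasing there. Lemma~\ref{L_res}(ii), applied to $K_i^n$, gives
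\[
U_{t_1}\ge\int_{[0,t_0]}K_i^n(t_1-s)\,dY_s=\int_{[0,t_0]}U_{t_0-s}\,\vartheta_{t_1-t_0}(ds)>-\delta .
\]
This is a contradiction.
\end{proof}

The existence proof does not use the lower bound on $\gamma$. Combining \ref{FB} with uniqueness gives the following stability theorem.

\begin{corollary}\label{C_stab}
Let the data satisfy the assumptions of Theorem~\ref{T_main}. If $(X^n,Z^n)$ is as in \ref{FB} and each $X^n$ is nonnegative, then the whole sequence converges in law to the nonnegative weak $L^2$ solution of \eqref{SVE}.
\end{corollary}

\section{Applications}\label{S_app}

\citet[Section~7]{ACLP} consider Hawkes processes and sums of exponential kernels, and obtain convergence along subsequences. In our setting both procedures have a single limit.

\subsection{Scaling limits of nonlinear Hawkes processes}

Let the data satisfy the assumptions of Theorem~\ref{T_main}, with $\nu_0=0$ and $\pi_i=0$. For each $n$, consider counting processes $\mathcal N^{n,1},\dots,\mathcal N^{n,d}$ without common jumps and with intensities $n^2\gamma_i(X^n)X^{n,i}$. Here $X^n\ge0$ solves \eqref{SVE} with the driver
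\[
Z^{n,i}_t=\int_0^tb_i(X^n_s)\,ds+\frac1n\Big(\mathcal N^{n,i}_t-n^2\int_0^t\gamma_i(X^n_s)X^{n,i}_s\,ds\Big).
\]
Such processes exist by the proof in Section~\ref{S_exist}, applied with no diffusion part and with $\pi_i(x,\cdot)=n^2\gamma_i(x)\delta_{1/n}$.

\begin{theorem}
The sequence $(X^n,Z^n)$ converges in law to the unique nonnegative weak $L^2$ solution of
\[
X^i_t=g_{0,i}(t)+\int_0^tK_i(t-s)\Big(b_i(X_s)\,ds+\sqrt{\gamma_i(X_s)X^i_s}\,dW^i_s\Big),\qquad i=1,\dots,d .
\]
\end{theorem}

\begin{proof}
The triplets satisfy \eqref{LG} uniformly in $n$. For $\varphi\in C^2_c(\R^d)$, the expression
\[
n^2\big(\varphi(z+\mathrm e_i/n)-\varphi(z)-\partial_i\varphi(z)/n\big)
\]
converges uniformly to $\frac12\partial_i^2\varphi(z)$. Hence the generators converge locally uniformly, and Corollary~\ref{C_stab} applies.
\end{proof}

\subsection{Approximation by Markovian semimartingales}

Let the data satisfy the assumptions of Theorem~\ref{T_main}, with $g_0$ constant. Following \citet{AJEE19}, replace each $K_i$ by a finite sum $K_i^n(t)=\sum_kc^n_{ik}e^{-\lambda^n_{ik}t}$ with $c^n_{ik}>0$ and $\lambda^n_{ik}\ge0$. These kernels satisfy \ref{D1}, so Theorem~\ref{T_main} provides a nonnegative solution $(X^n,Z^n)$ with a unique law. It is an affine function of the finitely many factors $\int_0^te^{-\lambda^n_{ik}(t-s)}dZ^{n,i}_s$, which solve a system of stochastic differential equations.

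\begin{theorem}
If $K^n\to K$ in $L^2_{\rm loc}$ and $K^n_i\le CK_i$ for all $n$ and $i$, then $(X^n,Z^n)$ converges in law to the nonnegative weak $L^2$ solution of \eqref{SVE}.
\end{theorem}

\begin{proof}
The kernels satisfy \eqref{SS}, and the triplet does not depend on $n$. Apply Corollary~\ref{C_stab}.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lemma}\label{L_res}
Let $K$ be a nonzero, locally square integrable, completely monotone scalar kernel.
\begin{enumerate}[label={\rm(\roman*)}]\itemsep0em
\item For $c>0$, let $p$ be the resolvent of $cK$, defined by $p+cK*p=cK$. Then $p$ is completely monotone, $\int_0^\infty p\le1$, and $\sum_{n\ge1}p^{*n}=cK$. If $K$ satisfies the bounds in \ref{D1}, so does $p$. If $X=K*dY$, then $X=c^{-1}p*(dY+cX\,dt)$.
\item There is a nonnegative measure $\mathcal L$ with $K*\mathcal L=1$. For each $a>0$ there is a nonnegative measure $\vartheta_a$ of mass at most one such that $K(\cdot+a)=K*\vartheta_a$.
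\end{enumerate}
\end{lemma}

\begin{proof}
Complete monotonicity of $p$ and the bound $\int p\le1$ are in \citet[Theorem~5.3.1]{GLS90}. Iterating $cK=p+p*cK$ gives the series. The two-sided bounds follow from $cK-c^2K*K\le p\le cK$ and the positivity of $p$. Convolving $X=K*dY$ with $p$ gives $p*X=X-c^{-1}p*dY$, which is the last claim in (i).

By \citet[Theorem~5.5.4]{GLS90}, $\mathcal L$ exists and is the sum of a point mass at zero and a completely monotone density $l$. Hence
\[
(K(\cdot+a)*\mathcal L)(t)=1-\int_0^aK(a-s)\,l(t+s)\,ds
\]
is nondecreasing in $t$, with values in $[0,1]$. Let $\vartheta_a$ be the measure with this distribution function. Convolving with $K$ and differentiating gives (ii). This argument is also used in the proof of Theorem~3.6 in \citet{ALP19}.
\end{proof}

\begin{lemma}\label{L_shift}
Let $K$ be nonnegative and nonincreasing on $(0,\infty)$, and zero elsewhere. For $k\in\{1,2\}$ and $s>0$,
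\[
\int_\R|K(t)-K(t-s)|^k\,dt\le2\int_0^sK(t)^k\,dt .
\]
\end{lemma}

\begin{proof}
The interval $(0,s)$ contributes $\int_0^sK^k$. For $t>s$, the integrand is at most $K(t-s)^k-K(t)^k$. The integral of this difference over any interval $(s,s')$ is at most $\int_0^sK^k$.
\end{proof}

\end{document}
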